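\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[english]{babel}
\usepackage{fullpage}

\title{A short classification of the epimorphisms\\ of pseudo-quadratic polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip\medskipamount
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Theorem}{Main Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\maketitle

\begin{abstract}
Schwer and Struyve classified the epimorphisms of the buildings $\mathsf{BC}_l(K,K_0,\sigma,L_0,q_0)$, $l\geq 2$, in terms of total subrings of $K$. We give a short proof of their theorem which assumes no earlier result on epimorphisms. We also show that one of their three conditions follows from the other two.
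\end{abstract}

{\footnotesize AMS Classification: 20E42, 51E12, 51E24}

\section{Introduction}

The purpose of this paper is to give a direct proof that the epimorphisms of a pseudo-quadratic polar space are reductions modulo the maximal ideal of a total subring. For projective planes and spaces, results of this kind go back to Skornjakov~\cite{Sko}, Andr\'e~\cite{And}, and Faulkner and Ferrar~\cite{FF}. Struyve~\cite{Str} treated the spherical Moufang buildings defined over a field, and Schwer and Struyve~\cite{SS} settled the remaining family $\mathsf{BC}_l(K,K_0,\sigma,L_0,q_0)$.

The proof in~\cite{SS}, which is the only one we know of, builds on the structure theory of~\cite{Str}: descent of root elations, the resulting subgroups of the root groups and their behaviour under commutators and $\mu$-maps, and a uniqueness theorem for root group labelings. For the converse it constructs a residual form, in two separate cases, and then shows by incidence arguments that reduction of points extends to an epimorphism.

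Our proof is shorter for three reasons. First, a single rigidity statement (Proposition~\ref{prop:rigid}) gives both descent and uniqueness, in all ranks at once. Second, one projection between two lines replaces the root group labelings and their relations. Third, we define the target of the reduction to be its image. Surjectivity is then immediate, and the axioms of a polar space come down to a dimension count, with no case distinction.

Several ingredients are borrowed. The first half of the proof of Proposition~\ref{prop:rigid} adapts the proof of Tits' rigidity theorem~\cite[4.1.1]{Tit}; a similar propagation along opposite panels is used for root elations of polygons in~\cite[\S5]{Str}. Lemma~\ref{lemma:onto}, Proposition~\ref{prop:rigid} and Lemmas~\ref{lemma:descent} and~\ref{lemma:ring} have counterparts in Lemma~4.1, Corollary~6.12, Corollary~5.6 and Lemmas~7.2--3 of~\cite{Str}, respectively. The use of Hua's identity in Lemma~\ref{lemma:ring} is classical, see~\cite{GGSZ}. The reduction map on points, the derivation of Condition (C2) from a group law, and the argument that $s^{-1}s^\sigma$ is a unit come from~\cite{SS}. All of this is proved below; we quote only textbook facts on buildings and forms.

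The theorem is stated in Section~\ref{section:main}. All morphisms in this paper preserve types.

\section{Polar spaces of pseudo-quadratic form type}\label{section:psf}

Dimensions are linear throughout, so points have dimension one. A \emph{polar space} of rank $l\geq2$ is a set of points with a family of subsets, called subspaces, subject to the following axioms~\cite[7.1]{Tit}. Points are \emph{collinear} if they lie in a common subspace, and \emph{generators} are subspaces of dimension $l$.
\begin{itemize}
\item[(P1)] Each subspace, with the subspaces it contains, is a projective space of dimension at most $l$.
\item[(P2)] The intersection of two subspaces is a subspace.
\item[(P3)] If a point $p$ is not in a generator $S$, then exactly one subspace through $p$ meets $S$ in a hyperplane. This hyperplane consists of the points of $S$ collinear with $p$.
\item[(P4)] There are two disjoint generators.
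\end{itemize}
The flag complex of a polar space is a building of type $\mathsf{C}_l$, possibly weak (that is, not thick), and every thick building of this type arises in this way~\cite[7.4]{Tit}. An \emph{epimorphism} between two such flag complexes is a surjection on chambers which maps each panel into a panel of the same type. It induces a map on subspaces preserving dimension and inclusion.

Let $(K,K_0,\sigma,L_0,q_0)$ be an anisotropic pseudo-quadratic space, as in~\cite[Ch.~11]{TW}. Thus $\sigma$ is an involution of the skew field $K$, and $K_0$ is an additive group of $\sigma$-fixed elements which contains $1$, $a+a^\sigma$ and $a^\sigma K_0a$ for all $a\in K$. The right vector space $L_0$ carries a skew-hermitian form $f_0$ such that
\[
q_0(u+w)\equiv q_0(u)+q_0(w)+f_0(u,w),\qquad q_0(ua)\equiv a^\sigma q_0(u)a \pmod{K_0},
\]
and $q_0(u)\in K_0$ only for $u=0$. Put
\[
T=\{(u,t)\in L_0\times K \mid q_0(u)-t\in K_0\}.
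\]
For $(u,t)\in T$ one has $f_0(u,u)=t-t^\sigma$, by~\cite[(11.19)]{TW}.

Let $X=L_0\oplus K^{2l}$, with basis $e_{\pm1},\dots,e_{\pm l}$ for the second summand. For $x=v+\sum_{i=1}^l(e_ia_i+e_{-i}b_i)$, and $\tilde x$ written likewise, put
\[
q(x)=q_0(v)+\sum a_i^\sigma b_i,\qquad f(x,\tilde x)=f_0(v,\tilde v)+\sum(a_i^\sigma \tilde b_i-b_i^\sigma \tilde a_i).
\]
Then $q$ and $f$ satisfy the same two congruences as $q_0$ and $f_0$. A subspace $S$ is \emph{singular} if $q(S)\subset K_0$ and $f(S,S)=0$; the second condition is automatic unless $K_0=K$. The singular subspaces form a polar space, whose building is $\Delta=\mathsf{BC}_l(K,K_0,\sigma,L_0,q_0)$. We often denote a point by a vector spanning it.

A \emph{frame} of a polar space is a family of points $p_{\pm1},\dots,p_{\pm l}$ in which $p_i$ and $p_j$ are non-collinear exactly when $j=-i$. Frames span the apartments. The $e_i$ form the \emph{standard frame}, and by Witt's theorem the automorphism group of $\Delta$ is transitive on frames (see also~\cite[Ch.~11]{Wei}).

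Let $O$ be the set of points collinear with all of $e_{\pm2},\dots,e_{\pm l}$. It consists of $e_{-1}$ and the points
\[
p(u,t)=u+e_1-e_{-1}t,\qquad (u,t)\in T.
\]
Distinct points of $O$ are not collinear. The panels through the \emph{standard chamber} $\<e_l\>\subset\dots\subset\<e_1,\dots,e_l\>$ are parametrized by the lines $\<e_i,e_{i+1}\>$, $1\leq i<l$, via $p\mapsto\<p,e_{i+2},\dots,e_l\>$, and by $O$, via $p\mapsto\<p,e_2,\dots,e_l\>$. These last two statements hold for any frame of any polar space.

\section{Statement of the main result}\label{section:main}

A subring $R$ of $K$ is \emph{total} if it contains $a$ or $a^{-1}$ for each $a\in K^*$. Its non-units form an ideal $m$, and $K_R=R/m$ is a skew field. Let $s\in K^*$. We say that an epimorphism of $\Delta$ \emph{belongs to} the pair $(R,sR^*)$ if it maps the standard frame to a frame and the following hold.
\begin{itemize}
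\item[(D1)] For $1\leq i<l$ and $a,b\in R$, the points $e_{i+1}+e_ia$ and $e_{i+1}+e_ib$ have the same image if and only if $a-b\in m$. The other points of $\<e_i,e_{i+1}\>$ form one further fibre on this line.
\item[(D2)] For $t,r\in sR$, the points $p(u,t)$ and $p(w,r)$ have the same image if and only if $f(p(u,t),p(w,r))\in sm$. The other points of $O$ form one further fibre on $O$.
\item[(D3)] The points $e_2+e_{-1}b$ and $e_{-1}$ have different images if and only if $b\in sR$.
\end{itemize}
By (D1) and (D3), an epimorphism belongs to at most one pair.

\begin{Theorem}
Let $\phi$ be an epimorphism of $\Delta=\mathsf{BC}_l(K,K_0,\sigma,L_0,q_0)$, $l\geq2$, onto a thick building. After composition with an automorphism of $\Delta$, it belongs to a pair $(R,sR^*)$, with $R$ a total subring of $K$, such that
\begin{itemize}
\item[\rm(C1)] $s^{-1}R^\sigma s=R$,
\item[\rm(C2)] $f_0(u,w)\in sR$ for all $(u,t),(w,r)\in T$ with $t,r\in sR$,
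\item[\rm(C3)] $f_0(u,w)\in sm$ for all $(u,t),(w,r)\in T$ with $t\in sR$ and $r\in sm$.
\end{itemize}
This pair determines $\phi$ up to isomorphisms. Conversely, for every pair satisfying these conditions there is an epimorphism of $\Delta$ which belongs to it.
\end{Theorem}

This is the main result of~\cite{SS}. There the pair is read off from the root elations which descend, and Remark~\ref{rem:same} shows that this gives the same pair.

\begin{rem}
In the converse the image is thick if and only if $t\in sR^*$ for some $(u,t)\in T$. This does not follow from (C1)--(C3): take $K=\mathbb{Q}_3(\sqrt3)$ with its Galois involution and its ring of integers, $L_0=0$ and $s=\sqrt3$. So the converse has to allow weak images. The construction in~\cite{SS} also gives a hyperbolic polar space in this example.
\end{rem}

\section{Auxiliary results}\label{section:aux}

We first prove the rigidity statement and deduce a criterion for descent. The last two subsections are purely algebraic.

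\subsection{Rigidity of epimorphisms}

Let $\delta$ denote the Weyl distance and $w_0$ the longest element of the Weyl group. Chambers at distance $w_0$ are \emph{opposite}. We use the following facts on possibly weak buildings of type $\mathsf{C}_l$, see~\cite[Ch.~5]{AB}.
\begin{itemize}
\item[(B1)] $\delta(x,z)=\delta(x,y)\delta(y,z)$ whenever the length of this product is the sum of the lengths of its factors.
\item[(B2)] On a panel of type $r$, the function $\delta(x,\cdot)$ takes two values $w$ and $wr$. The shorter one is taken at a single chamber, the \emph{projection} of $x$.
\item[(B3)] If two panels of the same type contain opposite chambers, then non-opposition is a bijection $x\mapsto x^*$ between them.
\end{itemize}
Call two chambers \emph{$\phi$-opposite} if their images under the epimorphism $\phi$ are opposite. Such chambers are opposite, since $\phi$ does not increase gallery distance. So if panels $P$ and $Q$ of the same type contain $\phi$-opposite chambers, then $\phi(x^*)=\phi(x)^*$ for $x\in P$. Hence $*$ carries the fibres of $\phi$ on $P$ to those on $Q$, and
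\begin{equation}\label{eq:opp}
x\in P\text{ and }y\in Q\text{ are $\phi$-opposite}\iff\phi(y)\neq\phi(x^*).
\end{equation}

\begin{lemma}\label{lemma:onto}
An epimorphism $\phi$ maps each panel onto a panel.
\end{lemma}
\begin{proof}
Let $c$ lie in a panel $P$, and let $a\neq\phi(c)$ lie in the corresponding panel $P'$ of the image. Choose $d$ such that $\phi(d)$ is opposite $\phi(c)$ in an apartment containing $a$ and $\phi(c)$. The chamber of $P$ not opposite $d$ is mapped to the only chamber of $P'$ not opposite $\phi(d)$, which is $a$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\phi$ and $\psi$ be epimorphisms of $\Delta$, where $\phi$ has thick image. Let $c$ and $d$ be chambers which are both $\phi$-opposite and $\psi$-opposite, and suppose that $\phi$ and $\psi$ have the same fibres on each panel through $c$. Then $\psi=\beta\circ\phi$ for an isomorphism $\beta$.
\end{prop}
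\begin{proof}
Call a pair of chambers \emph{good} if it satisfies the hypotheses on $(c,d)$. If $(c,d)$ is good, then so is $(d,c)$, because $*$ transports fibres. By~\eqref{eq:opp}, so is $(c,d_1)$ for each $d_1$ adjacent to $d$ and $\phi$-opposite $c$. Now let $c_1$ be any chamber adjacent to $c$. By Lemma~\ref{lemma:onto} and thickness, the corresponding panel through $d$ contains a chamber $d_1$ with $\phi(d_1)\neq\phi(c^*),\phi(c_1^*)$. Then $(c,d_1)$, $(d_1,c)$, $(d_1,c_1)$ and $(c_1,d_1)$ are good in turn. As $\Delta$ is connected, $\phi$ and $\psi$ have the same fibres on \emph{every} panel.

It remains to show that $\delta(\phi x,\phi y)=\delta(\psi x,\psi y)$ for all chambers $x,y$. This holds for $y=x$. Suppose that it holds for $y$, with common value $w$, and let $P$ be the panel of type $r$ through $y$. We claim that there is a $p\in P$ such that $\phi p$ and $\psi p$ are the projections of $\phi x$ on $\phi P$ and of $\psi x$ on $\psi P$. Since the fibres on $P$ agree, (B2) then extends the equality to all of $P$, and connectedness finishes the proof.

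If $wr$ is longer than $w$, take $p=y$. Otherwise choose a gallery, from some chamber $z$ to $x$, whose type is a reduced word for $w_0w^{-1}$ and whose consecutive chambers have different images under $\phi$. They have different images under $\psi$ too. By (B1), $z$ is $\phi$-opposite and $\psi$-opposite $y$. Let $p$ be the chamber of $P$ not opposite $z$. The projection of $\phi x$ on $\phi P$ is not opposite $\phi z$, by the triangle inequality, so it is $\phi p$. The same argument applies to $\psi$.
\end{proof}

\subsection{Frames and descent}

Let $\phi$ be an epimorphism of $\Delta$ with thick image. We write $S'$ for the image of a point or subspace $S$. An automorphism $g$ of $\Delta$ \emph{descends} if $\phi\circ g=\beta\circ\phi$ for an automorphism $\beta$ of the image. These $g$ form a group.

\begin{lemma}\label{lemma:frame}
Some frame is mapped to a frame.
\end{lemma}
\begin{proof}
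Take $\phi$-opposite chambers $C_1\subset\dots\subset C_l$ and $D_1\subset\dots\subset D_l$, and put $C_0=D_0=0$. Being opposite, they determine a frame: $p_i$ is the unique point of $C_i$ collinear with all of $D_{i-1}$, and $p_{-i}$ is the unique point of $D_i$ collinear with all of $C_{i-1}$. The points $p'_{\pm i}$ have the same properties with respect to the two image chambers, so they form a frame.
\end{proof}

\begin{lemma}\label{lemma:descent}
Suppose that the $e_k'$ form a frame. Let $g$ be an isometry of $X$ which fixes $e_i$ and some $e_j$ with $j\neq\pm i$, and which acts trivially on $e_i^\perp/e_iK$. Then $g$ descends if and only if $(ge_{-i})'$ is not collinear with $e_i'$.
\end{lemma}
\begin{proof}
The condition is clearly necessary, so assume it. For $k\neq\pm i$, the point $(ge_k)'$ lies on the line $\<e_i',e_k'\>$, and it differs from $e_i'$ because it is collinear with $(ge_{-i})'$. So $(ge_k)'$ and $(ge_{-k})'$ are not collinear, as otherwise they would span with $e_i'$ a subspace containing $e_k'$ and $e_{-k}'$. Hence $\phi\circ g$ also maps the standard frame to a frame.

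Let $c$ be a chamber of the standard apartment beginning with $\<e_i\>\subset\<e_i,e_j\>$, and let $d$ be its opposite in this apartment. Since $g$ fixes all singular subspaces through $e_i$ and all points of $\<e_i,e_j\>$, it fixes the panels through $c$ elementwise. Apply Proposition~\ref{prop:rigid} with $\psi=\phi\circ g$.
\end{proof}

\subsection{Recognizing total subrings}

\begin{lemma}\label{lemma:ring}
Let $\sim$ be an equivalence relation on $K\cup\{\infty\}$, and suppose that $R=\{a\in K\mid a\not\sim\infty\}$ contains $0$ and $1$. Suppose that the maps $x\mapsto-x^{-1}$ and $x\mapsto x+a$, $a\in R$, permute the classes. Then $R$ is a total subring, and the classes in $R$ are the cosets of its maximal ideal.
\end{lemma}
\begin{proof}
If $x\mapsto x+a$ permutes the classes, then $a\in R$, because $0\not\sim\infty$. So $R$ is the additive group of all such $a$. Let $m\subset R$ be the class of $0$; the class of $a\in R$ is then $a+m$. By inversion, a non-zero $a\in K$ lies in $m$ if and only if $a^{-1}\notin R$. In particular $R$ contains $a$ or $a^{-1}$, and it remains to prove that $R$ is closed under multiplication.

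If $x,y\in K$ are inequivalent, then one of them, say $y$, lies in $R$. Hence $x-y\not\sim0$ and $(x-y)^{-1}\in R$. Let $a,b\in R$ with $ab\neq0,1$. From $b\not\sim\infty$ we get $a-b^{-1}\not\sim a$, and then $(b^{-1}-a)^{-1}\not\sim-a^{-1}$. Hua's identity now gives
\[
a-aba=\bigl((b^{-1}-a)^{-1}+a^{-1}\bigr)^{-1}\in R.
\]
So $aba\in R$ for all $a,b\in R$, and also $ab+ba=(a+1)b(a+1)-aba-b\in R$. If $ab\notin R$, then $(ab)^{-1}\in R$, so $ba=a\bigl(b(ab)^{-1}b\bigr)a\in R$. But then $ab\in R$ after all.
\end{proof}

\subsection{The conditions (C1)--(C3)}

Let $R$ be a total subring of $K$ and $s\in K^*$.

\begin{lemma}\label{lemma:c1}
Condition {\rm(C1)} is equivalent to $(sR)^\sigma=sR$. It implies that $I^\sigma s=sI=(sI)^\sigma$ for $I\in\{R,m\}$.
\end{lemma}
\begin{proof}
If $R^\sigma s^\sigma=sR$, then $\{a\in K\mid asR\subset sR\}$ equals both $R^\sigma$ and $sRs^{-1}$, which gives (C1). Conversely, under (C1) the anti-automorphism $a\mapsto s^{-1}a^\sigma s$ preserves $R$ and hence $m$, so $I^\sigma s=sI$. It inverts $\varepsilon=s^{-1}s^\sigma$, so $\varepsilon\in R^*$ by totality. Therefore $(sI)^\sigma=I^\sigma s\varepsilon=sI$.
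\end{proof}

\begin{lemma}\label{lemma:c3}
Conditions {\rm(C1)} and {\rm(C2)} imply {\rm(C3)}.
\end{lemma}
\begin{proof}
Let $(u,t),(w,r)$ violate (C3). Then $f_0(u,w)\in sR^*$ by (C2), and $c=f_0(w,u)\in sR^*$ by Lemma~\ref{lemma:c1}. As $w\neq0$, anisotropy gives $r\neq0$. Put $a=r^{-1}c$; then $a^{-1}\in m$. Modulo $K_0$ we have
\[
q_0(-wa+u)\equiv a^\sigma ra+t-a^\sigma c=t.
\]
So $(u-wa,t)\in T$, and (C2) yields $f_0(u,w)a=f_0(u,u)-f_0(u,u-wa)\in sR$. Hence $a\in R$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{section:proof}

The main result is the conjunction of the next two theorems, proved in Sections~\ref{section:nec} and~\ref{section:suf}.

\begin{thm}\label{thm:nec}
After composition with an automorphism of $\Delta$, an epimorphism $\phi$ with thick image belongs to a pair $(R,sR^*)$ satisfying {\rm(C1)--(C3)}. Every epimorphism belonging to this pair is then of the form $\beta\circ\phi$, with $\beta$ an isomorphism.
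\end{thm}

\begin{thm}\label{thm:suf}
If $(R,sR^*)$ satisfies {\rm(C1)--(C3)}, then some epimorphism of $\Delta$ belongs to it. Its image is thick if and only if $t\in sR^*$ for some $(u,t)\in T$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:nec}}\label{section:nec}

For points $x,y$ write $x\sim y$ if $x'=y'$. By Lemma~\ref{lemma:frame} and Witt's theorem we may assume that the $e_i'$ form a frame. By Lemma~\ref{lemma:onto}, the relation $\sim$ has at least three classes on each line and on $O$. Composing with isometries $e_j\mapsto e_j\lambda$, $e_{-j}\mapsto e_{-j}\lambda^{-\sigma}$, we may therefore also assume that $e_1+e_j\not\sim e_1,e_j$ for $2\leq j\leq l$.

For distinct $i,j>0$, $a\in K$ and $(u,t)\in T$, consider the isometries
\begin{align*}
g_{ij}(a)&:\ e_j\mapsto e_j+e_ia,\quad e_{-i}\mapsto e_{-i}-e_{-j}a^\sigma,\\
h(u,t)&:\ e_1\mapsto p(u,t),\quad v\mapsto v-e_{-1}f_0(u,v)\quad(v\in L_0).
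\end{align*}
Both fix the remaining $e_k$, and $g_{ij}(a)$ is the identity on $L_0$. Lemma~\ref{lemma:descent} applies to them, with $(e_{-j},e_i)$ and $(e_{-1},e_2)$ respectively as the two fixed vectors. It gives
\begin{equation}\label{eq:desc}
g_{ij}(a)\text{ descends}\iff e_j+e_ia\not\sim e_i,\qquad
h(u,t)\text{ descends}\iff p(u,t)\not\sim e_{-1}.
\end{equation}
In particular $n_j=g_{j1}(1)g_{1j}(1)^{-1}g_{j1}(1)$ descends for $2\leq j\leq l$. It acts by $e_{\pm1}\mapsto e_{\pm j}\mapsto-e_{\pm1}$.

We parametrize the lines $E=\<e_2,e_1\>$ and $N=\<e_2,e_{-1}\>$ by
\[
y(a)=e_2+e_1a,\quad y(\infty)=e_1,\qquad z(b)=e_2+e_{-1}b,\quad z(\infty)=e_{-1}.
\]

\begin{lemma}
The set $R=\{a\in K\mid y(a)\not\sim e_1\}$ is a total subring, and {\rm(D1)} holds.
\end{lemma}
\begin{proof}
On $E$, the isometries $g_{12}(a)$ and $n_2$ induce $x\mapsto x+a$ and $x\mapsto-x^{-1}$. So Lemma~\ref{lemma:ring} applies, and gives (D1) for $i=1$. For general $i$, a product of the $n_j$ maps $e_1$ to $\pm e_i$ and $e_2$ to $\pm e_{i+1}$, and the signs do not affect (D1).
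\end{proof}

We now compare $E$ with $N$. For $p=p(u,t)$ and $a\in K$, evaluating $f$ shows that
\begin{equation}\label{eq:proj}
\text{the point }p+e_{-2}a^\sigma t\text{ of the line }\<p,e_{-2}\>\text{ is collinear with }y(a)\text{ and }z(t^\sigma a).
\end{equation}
Likewise $e_{-2}$ is collinear with $y(\infty)$ and $z(\infty)$. Suppose that $p\not\sim e_1,e_{-1}$, so that $t\neq 0$ and $p'$ is collinear with neither $e_1'$ nor $e_{-1}'$. Then the line $\<p',e_{-2}'\>$ is \emph{opposite} both $E'$ and $N'$, meaning that collinearity is a bijection from it to each of them. Hence, for such $p$,
\begin{equation}\label{eq:transfer}
y(a)\sim y(b)\iff z(t^\sigma a)\sim z(t^\sigma b)\qquad(a,b\in K\cup\{\infty\}).
\end{equation}
Such a point $p(u_0,t_0)$ exists, since $O$ has at least three classes. Put $s=t_0^\sigma$. Then~\eqref{eq:transfer} gives
\begin{equation}\label{eq:N}
z(b)\not\sim e_{-1}\iff b\in sR,\qquad z(b)\sim e_2\iff b\in sm.
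\end{equation}
In particular (D3) holds.

\begin{prop}
Condition {\rm(C1)} holds.
\end{prop}
\begin{proof}
The lines $N$ and $\<e_1,e_{-2}\>$ have opposite images, and collinearity matches $z(b)$ with $e_1+e_{-2}b^\sigma$ and $e_{-1}$ with $e_{-2}$. Using this and then $n_2$, we get
\[
z(b)\sim e_{-1}\iff e_1+e_{-2}b^\sigma\sim e_{-2}\iff z(-b^\sigma)\sim e_{-1}.
\]
So $(sR)^\sigma=sR$ by~\eqref{eq:N}, and Lemma~\ref{lemma:c1} applies.
\end{proof}

\begin{lemma}\label{lemma:O}
We have $p(u,t)\sim e_1$ if and only if $t\in sm$, and $p(u,t)\sim e_{-1}$ if and only if $t\notin sR$.
\end{lemma}
\begin{proof}
Put $p=p(u,t)$ and $x=p+e_{-2}t$. By~\eqref{eq:proj}, the point $x'$ of $\<p',e_{-2}'\>$ is collinear with $y(1)'$ and $z(t^\sigma)'$. Note that $y(1)'$ is collinear with neither $e_{-1}'$ nor $e_{-2}'$. We use~\eqref{eq:N} in each of three cases.

If $p\sim e_1$, then $x'=e_1'$. Hence $z(t^\sigma)\sim e_2$ and $t^\sigma\in sm$. If $p\sim e_{-1}$, then $x'$ is a point of $\<e_{-1}',e_{-2}'\>$ other than $e_{-1}'$. Hence $z(t^\sigma)\sim e_{-1}$ and $t^\sigma\notin sR$. Otherwise $z(t^\sigma)\not\sim e_2,e_{-1}$ by~\eqref{eq:transfer}, so $t^\sigma\in sR\setminus sm$. The lemma follows, since $sR$ and $sm$ are $\sigma$-invariant.
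\end{proof}

\begin{prop}
Conditions {\rm(C2)}, {\rm(C3)} and {\rm(D2)} hold.
\end{prop}
\begin{proof}
Let $(u,t),(w,r)\in T$ with $t,r\in sR$. By~\eqref{eq:desc} and Lemma~\ref{lemma:O}, the isometry $h=h(u,t)$ descends. It fixes $e_{-1}$, so
\[
h\,p(w,r)=p(u+w,\ t+r+f_0(u,w))\not\sim e_{-1}.
\]
By Lemma~\ref{lemma:O} this gives (C2), and (C3) follows from Lemma~\ref{lemma:c3}.

Next, $h^{-1}$ maps $p(u,t)$ to $e_1$ and $p(w,r)$ to some $p(w_1,r_1)$. So $p(u,t)\sim p(w,r)$ if and only if $r_1\in sm$. As $-r_1=f(e_1,p(w_1,r_1))=f(p(u,t),p(w,r))$, this is the first part of (D2). The second part is contained in Lemma~\ref{lemma:O}.
\end{proof}

Thus $\phi$ belongs to $(R,sR^*)$. Let $\psi$ belong to the same pair. By (D1) and (D2), the two maps have the same fibres on each panel through the standard chamber. Both map the standard frame to a frame, so Proposition~\ref{prop:rigid} applies. This proves Theorem~\ref{thm:nec}.

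\subsection{Proof of Theorem~\ref{thm:suf}}\label{section:suf}

Let $(R,sR^*)$ satisfy (C1)--(C3). We use the identities of Lemma~\ref{lemma:c1} without further mention.

\subsubsection{Reducing subspaces}

The \emph{coordinates} of $x=v+\sum(e_ia_i+e_{-i}b_i)$ will be the $2l$ elements $a_i$ and $s^{-1}b_i$. For $I\in\{R,m\}$ put
\[
\Lambda_I=\{x\in X\mid\text{all coordinates of $x$ lie in $I$, and }q(x)\in sI+K_0\}.
\]
Given the first condition, the second says that $(v,t)\in T$ for some $t\in sI$. So (C2) and (C3) give $f(\Lambda_R,\Lambda_I)\subset sI$. The congruences for $q$ now show that $\Lambda_R$ and $\Lambda_m$ are right $R$-modules and that $\Lambda_Rm\subset\Lambda_m$. Hence $\ov X=\Lambda_R/\Lambda_m$ is a vector space over $K_R$; we write $\ov x$ for the class of $x$. The coordinates induce linear forms on $\ov X$, and $s^{-1}f$ induces a reflexive sesquilinear form, with
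\[
\ov x\perp\ov y\iff f(x,y)\in sm.
\]
For a singular subspace $S$, let $\ov S$ be the image of $S\cap\Lambda_R$ in $\ov X$. Clearly $\ov S\perp\ov S$. Note that a singular vector lies in $\Lambda_R$ as soon as its coordinates lie in $R$.

\begin{lemma}\label{lemma:dim}
We have $\dim\ov S=\dim S$, and each subspace of $\ov S$ equals $\ov U$ for some subspace $U$ of $S$.
\end{lemma}
\begin{proof}
Let $0\neq x\in S$. By anisotropy its coordinates $c_k$ are not all zero, and by totality the modules $Rc_k$ form a chain. Dividing $x$ by a coordinate for which $Rc_k$ is largest, we may assume that $x\in\Lambda_R$ and that one coordinate of $x$ is $1$. Let $S_1$ be the kernel of this coordinate on $S$. Then $S\cap\Lambda_R=xR\oplus(S_1\cap\Lambda_R)$ and $\ov S=\ov xK_R\oplus\ov{S_1}$, so the first claim follows by induction. For the second, lift a basis of the given subspace to $S\cap\Lambda_R$, let $U$ be the span of the lifts, and compare dimensions.
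\end{proof}

\begin{lemma}\label{lemma:max}
Let $S$ be a generator and $x\in\Lambda_R$ a singular vector. If $\ov x\perp\ov S$, then $\ov x\in\ov S$.
\end{lemma}
\begin{proof}
Put $W=\ov xK_R+\ov S$, $A=\<\ov{e_1},\dots,\ov{e_l}\>$ and $D=W\cap A$. Then $W\perp W$ and $A\perp A$. Each element of $W$ has a representative $y\in xR+(S\cap\Lambda_R)$, and $q(y)\in sm+K_0$ because $\ov x\perp\ov S$. Write $y=v+\sum(e_ia_i+e_{-i}b_i)$. If $\ov y\perp A$, then all $b_i$ lie in $sm$. So $y-\sum e_ia_i\in\Lambda_m$, and $\ov y\in D$.

Thus the form induces a pairing of $W/D$ with $A/D$ which has no kernel in $W/D$. Hence $\dim W\leq\dim A=l$, and $W=\ov S$.
\end{proof}

\subsubsection{The epimorphism}

\begin{prop}\label{prop:epi}
The spaces $\ov S$ are the subspaces of a polar space of rank $l$, in which two points are collinear if and only if they are orthogonal. The map $\rho:S\mapsto\ov S$ is an epimorphism onto its building.
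\end{prop}
\begin{proof}
Axioms (P1) and (P2) follow from Lemma~\ref{lemma:dim}. For (P4), reduce $\<e_1,\dots,e_l\>$ and $\<e_{-1},\dots,e_{-l}\>$.

For (P3), let $S$ be a generator and $x\in\Lambda_R$ a singular vector with $\ov x\notin\ov S$. By Lemma~\ref{lemma:max}, $H=\ov x^\perp\cap\ov S$ is a hyperplane of $\ov S$. Every $\ov U$ through $\ov x$ meets $\ov S$ inside $H$. The generator $U=xK+(x^\perp\cap S)$ meets $S$ in a hyperplane, so for this $U$ Lemma~\ref{lemma:dim} gives $\ov U\cap\ov S=H$. Hence $\ov U=\ov xK_R+H$ is the unique subspace required by (P3). As every point lies in some such $\ov S$, this also shows that orthogonal points are collinear; the converse is clear.

Finally, $\rho$ preserves dimension and inclusion, and by Lemma~\ref{lemma:dim} every maximal flag can be lifted, starting from its generator.
\end{proof}

We check that $\rho$ belongs to $(R,sR^*)$. The vectors $e_i$ and $e_{-i}s$, $i>0$, reduce to a frame. The point $e_{i+1}+e_ia$ is mapped to $\ov{e_{i+1}}+\ov{e_i}(a+m)$ if $a\in R$, and to $\ov{e_i}$ otherwise. This gives (D1), and the same computation with $e_2$ and $e_{-1}s$ gives (D3).

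Two points of $O$ have equal images exactly when their images are collinear, that is, orthogonal. If $t\in sR$, then $p(u,t)$ lies in $\Lambda_R$ and $f(p(u,t),e_{-1}s)=s\notin sm$. If $t\notin sR$, then $a=t^{-1}s\in m$, the vector $p(u,t)a$ lies in $\Lambda_R\setminus\Lambda_m$, and $f(p(u,t)a,e_{-1}s)=a^\sigma s\in sm$. This proves (D2).

It remains to decide when the image is thick. The panels in which the generator is fixed are projective lines over $K_R$, so they are thick. By (B3), two chambers in such a panel have a common opposite, and so the panels obtained by varying their generator have the same size. By connectedness, all panels of the latter type have the same size. By Lemma~\ref{lemma:onto} this is the number of fibres of $\rho$ on $O$. By (D2) it is at least three if and only if some $(u,t)\in T$ has $t\in sR\setminus sm$. This proves Theorem~\ref{thm:suf}, and with it the main result.

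\begin{rem}\label{rem:same}
In~\cite{SS} the pair is characterized by the property that $g_{i,i+1}(a)$ descends exactly when $a\in R$, and $h(u,t)$ exactly when $t\in sR$. For $\phi$ this is~\eqref{eq:desc} combined with (D1) and (D2). It holds for $\rho$ as well, even if the image is weak. Indeed, for $a\in R$ and $t\in sR$ these isometries and their inverses preserve $\Lambda_R$ and $\Lambda_m$. For the other parameters they do not preserve the fibres described in (D1) and (D2).
\end{rem}

\end{document}
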